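# Admissible actions on nodal curves by way of tangent vectors

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of Ekedahl's description of the curves at the boundary of a Hurwitz scheme. He classifies the admissible actions of a finite group $G$ on nodal curves with a given pointed quotient by homomorphisms into $G$ from the fundamental group of a graph of groups, or equivalently by étale $G$-covers of a certain stack [Ek: Corollary 3.5 and Theorem 1.7]. His proof passes through that stack, a van Kampen theorem and a local study of each kind of node. We will instead normalise the curve and record, at each node, an element $\tau$ of the tensor product of the two tangent lines. The action is admissible exactly when $\tau$ can be chosen invariantly. The equation $\xi\cdot\phi(\xi)=\tau$ then defines an involution $\phi$ on tangent vectors which visibly satisfies the relations of the graph of groups. Cyclic and dihedral nodes are treated together, and the stack is needed only for the assertions that mention it.

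We keep the generality of [Ek], but the statement has to be corrected, since the 1-1 correspondence printed there is false if read literally. Some degenerate homomorphisms give a different pointed quotient, and homomorphisms that differ by a Dehn twist give the same curve. The second phenomenon occurs already in the icosahedral example of [Ek] (see section 4). We prove that non-degenerate homomorphisms correspond bijectively to curves equipped with $\tau$, and that forgetting $\tau$ means dividing by the twists. Earlier work and the sources of the ideas used are discussed at the end of section 3.

## 0. Preliminaries

The base field $k$ is algebraically closed. A *curve* is reduced, proper and of pure dimension one, with at most nodes as singularities. It need not be connected or stable. The order of the finite group $G$ is invertible in $k$. We put $I=\varprojlim\mu_n(k)$, with $n$ running over the positive integers invertible in $k$, and write $a_n$ for the components of $a\in I$. Homomorphisms and actions of profinite groups are continuous. We take three standard facts for granted, the last one only for the stack.

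a) A curve is the same thing as a smooth curve, its normalisation, together with finitely many disjoint pairs $\{y,y'\}$ of distinct points, the *branches* at its nodes. Its functions are those functions on the normalisation for which $f(y)=f(y')$ [Se: IV].

b) The tame finite étale covers of a connected open subset of a smooth curve form a Galois category. Every geometric point gives a fibre functor, and any two fibre functors are isomorphic. A finite tamely ramified extension of the henselian local ring at a point of a smooth curve is obtained by adjoining an $n$-th root of any given uniformiser, with $n$ invertible in $k$ [SGA1: V, XIII].

c) Finite étale covers satisfy étale descent and are trivial over a strictly henselian local ring. Their category takes filtered limits of quasi-compact separated schemes with affine transition maps to colimits [SGA1: IX], [EGA: §§8, 17.7, 18.8].

**Definition 0.1.** A *pointed curve* $(C,S_c,S_d)$ is a curve with disjoint finite sets $S_c$ and $S_d$ of smooth points, called *cyclic* and *dihedral*. These points and the nodes are its *special points*.

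We fix a pointed curve and assume that $C$ is connected, since components can be treated separately. Let $\tilde C$ be its normalisation, $U$ the complement of the special points, and $U_v$ the components of $U$. Then $\tilde C\setminus U=S_c\sqcup E$, where $E$ consists of the branches and the dihedral points. Define an involution $e\mapsto\bar e$ of $E$ which exchanges the two branches at each node and fixes the dihedral points. For $b\in\tilde C\setminus U$ let $v(b)$ be the component on which $b$ lies. The *dual graph* has the $v$ as vertices and $E$ as oriented edges, with $e$ joining $v(\bar e)$ to $v(e)$.

A *cover* is a finite map $Y\to\tilde C$ from a smooth curve which is étale over $U$ and tamely ramified elsewhere. Equivalently, it is a tame finite étale cover of $U$. It is a *$G$-cover* if $G$ acts on it so that $Y|_U$ is a $G$-torsor.

For each $b\in\tilde C\setminus U$ fix a uniformiser $t_b$. Let $R_b$ be the henselisation $\mathcal O^h_{\tilde C,b}$ with a compatible system of roots $t_b^{1/n}$ adjoined. The group $I$ acts on $R_b$ by $t_b^{1/n}\mapsto a_nt_b^{1/n}$.

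**Definition-Lemma 0.2.** *Let $y$ be a point over $b$ of a cover $Y$, with ramification index $n$. The leading term of $t_b$ is a form of degree $n$ on the tangent line $T_y$. The $n$ vectors at which it equals $1$ are the* unit vectors *at $y$, and $a\in I$ acts on them through multiplication by $a_n$. The $I$-set $F_b$ of all unit vectors over $b$ is canonically the geometric fibre of $Y$ at the generic point of $\operatorname{Spec}R_b$. Its orbits are the points of $Y$ over $b$.*

PROOF: Write $\mathcal O^h_{Y,y}=\mathcal O^h_{\tilde C,b}[z]$ with $z^n=t_b$. Its maps to $R_b$ over $\mathcal O^h_{\tilde C,b}$ are $z\mapsto\zeta t_b^{1/n}$ for $\zeta\in\mu_n$. To such a map assign the unit vector $\zeta\,\partial/\partial z$. This is an $I$-equivariant bijection and does not depend on the choice of $z$. ∎

Let $\pi_v$ be the tame fundamental group of $U_v$ at some base point. For each $b$ fix an isomorphism between $F_b$ and the fibre functor at the base point of $U_{v(b)}$. The action of $I$ on $F_b$ then becomes a homomorphism $\iota_b\colon I\to\pi_{v(b)}$. Fix also a maximal tree $T$ in the dual graph.

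**Definition 0.3** ([Ek: 0.3, 1.5]). The *fundamental group $\Pi$ of the dual graph of groups* is the profinite group generated by the $\pi_v$ and symbols $\gamma_e$, $e\in E$, subject to $\gamma_e=1$ for $e\in T$ and to
$$\gamma_{\bar e}\gamma_e=1,\qquad \gamma_e\,\iota_e(a)=\iota_{\bar e}(a)^{-1}\gamma_e\qquad(e\in E,\ a\in I).\tag{$*$}$$

**Definition-Lemma 0.4.** *A* matching *on a cover is an involution $\phi$ of $\coprod_{e\in E}F_e$ such that*
$$\phi(F_e)=F_{\bar e},\qquad\phi(a\xi)=a^{-1}\phi(\xi)\quad(a\in I).$$
*The category of matched covers is equivalent to that of finite $\Pi$-sets.*

PROOF: By b), a cover is a family of finite $\pi_v$-sets $M_v$. A matching is a family of bijections $\gamma_e\colon M_{v(e)}\to M_{v(\bar e)}$ satisfying $(*)$. As $T$ is a maximal tree, the bijections belonging to its edges identify all the $M_v$ with each other in exactly one way. What remains is an action of $\Pi$ on a single finite set. ∎

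A matching on a $G$-cover will be required to commute with $G$. Matched $G$-covers are then $\Pi$-sets with a commuting, simply transitive action of $G$. Their isomorphism classes are therefore the conjugacy classes of homomorphisms $\rho\colon\Pi\to G$. Explicitly, each $F_b$ is a copy of $G$ on which $g\in G$ acts through right multiplication by $g^{-1}$. The element $a\in I$ acts through left multiplication by $\rho\iota_b(a)$, and $\phi\colon F_e\to F_{\bar e}$ is left multiplication by $\rho(\gamma_e)$.

## 1. Admissible actions and their quotients

We first express the quotient and the admissibility condition in terms of the normalisation.

**Definition 1.1** ([Ek: 1.2, 3.4]). i) A *$G$-curve* is a curve $X$ with an action of $G$ which is free on a dense open set. Its *pointed quotient* is $X/G$, pointed as follows. The cyclic points are the images of the smooth points with non-trivial stabiliser, and the dihedral points are those images of nodes which are smooth.

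ii) A *$G$-curve over $(C,S_c,S_d)$* is a $G$-curve whose pointed quotient has been identified with $(C,S_c,S_d)$. Isomorphisms of such curves are equivariant and over $C$.

iii) A $G$-curve is *admissible* if, at each node, the group fixing both branches acts on their tangent lines by inverse characters, and every element exchanging the branches has square $1$.

**Remark:** Freeness on a dense open set is implicit in [Ek: 3.4], since otherwise there would be infinitely many cyclic points. It implies that only $1$ acts trivially near a node, so iii) agrees with the definition given there.

**Lemma 1.2.** *The pointed quotient of a $G$-curve is a pointed curve. A $G$-curve over $(C,S_c,S_d)$ is the same thing as a $G$-cover $Y$, ramified over every point of $S_c$, together with a $G$-equivariant involution $y\mapsto y'$ of its points over $E$ which lifts $e\mapsto\bar e$ and has no fixed points.*

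PROOF: By a), a $G$-curve $X$ is a smooth $G$-curve $Y$ with an equivariant involution without fixed points on a finite $G$-stable subset. This descends to an involution of a finite subset of the smooth curve $Y/G$. The invariant functions on $X$ are the functions on $Y/G$ that are constant on the orbits of this involution. Hence $X/G$ has normalisation $Y/G$, the orbits of length two are its nodes, and the fixed points are its dihedral points. The cyclic points are the remaining points over which $Y$ ramifies. Identifying these data with $(C,S_c,S_d)$ gives the statement. ∎

Let $X$ be a $G$-curve over $(C,S_c,S_d)$ and $x$ a node with branches $y,y'$. Put $L_x=T_y\otimes T_{y'}$. We regard this as a line in the symmetric square of the tangent space of $X$ at $x$, so that $\xi\cdot\xi'=\xi'\cdot\xi$ and the whole stabiliser $G_x$ acts on $L_x$. Since $G_y=G_{y'}$, the two branches have the same ramification index $n=|G_y|$. The products of a unit vector at $y$ and a unit vector at $y'$ therefore form a single $\mu_n$-orbit in $L_x$.

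**Definition-Lemma 1.3.** *A* framing *of $X$ is a choice of such a product $\tau_x\in L_x$ at every node, with $g\tau_x=\tau_{gx}$ for all $g\in G$. A framing exists if and only if $X$ is admissible.*

PROOF: A framing exists precisely when each $G_x$ acts trivially on $L_x$, for then we may choose $\tau_x$ at one node of each orbit and transport it. An element fixing the branches acts on $L_x$ by the product of its two characters. If $g$ exchanges the branches and $0\ne\xi\in T_y$, then
$$g(\xi\cdot g\xi)=g^2\xi\cdot g\xi .$$
So $g$ acts trivially on $L_x$ if and only if $g^2$ acts trivially on $T_y$. This means $g^2=1$, as $G_y$ acts faithfully on $T_y$ by b). ∎

## 2. Covers of the pointed stack

This section is not used in the proof of Theorem 3.2. For a special point $s$ put $C_s=\operatorname{Spec}\mathcal O^h_{C,s}$. We define a strictly henselian local ring $A_s$ over $C_s$, with an action of a profinite group $\Gamma_s$.

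- At a cyclic point $b$, take $A_s=R_b$ and $\Gamma_s=I$.
- At a node with branches $e,\bar e$, take the ring $A_s=R_e\times_kR_{\bar e}$ of pairs with equal residues, and $\Gamma_s=I$ acting by $(a,a^{-1})$.
- At a dihedral point $e=\bar e$, take the same ring and action of $I$, and adjoin the exchange $\sigma$ of the factors. Thus $\Gamma_s=I\rtimes\langle\sigma\rangle$ with $\sigma^2=1$ and $\sigma a\sigma=a^{-1}$.

**Definition 2.1.** A *pointed stack* for $(C,S_c,S_d)$ is a stack $\mathcal C\to C$ which is an isomorphism over $U$ and whose pullback to each $C_s$ is $[\operatorname{Spec}A_s/\Gamma_s]$.

The stack of [Ek: §1] is obtained by gluing in these pieces, and we use no other property of it. (At a dihedral point, $I$ has to act inversely on the two factors for the group to be dihedral, as is intended there.)

**Lemma 2.2.** *Let $\mathcal Z$ be a stack over $C$. A finite étale cover of $\mathcal Z$ is the same thing as one over $U$ and one over each $C_s$, together with identifications over the $U\times_CC_s$. The same holds for functions.*

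PROOF: Covers and functions on $\mathcal Z$ are compatible systems of such on the affine schemes mapping to $\mathcal Z$, so we may take $\mathcal Z$ affine. By passage to the limit we may replace $C_s$ by an affine étale neighbourhood $W_s$ of $s$, all of whose other points lie over $U$. Then $W=U\sqcup\coprod W_s$ is an étale covering of $C$. Its double and triple fibre products are each the union of two open sets, the diagonal and the part over $U$. A descent datum is the identity on the diagonal, so it amounts to a descent datum over $U$. Étale descent now gives the lemma. ∎

**Theorem 2.3.** *The finite étale covers of $\mathcal C$ form a category equivalent to that of matched covers. In particular, the fundamental group of $\mathcal C$ is $\Pi$.*

PROOF: By Lemma 2.2 we must describe the extensions over $C_s$ of a finite étale cover of $U$. Since $A_s$ is strictly henselian, a finite étale cover of $[\operatorname{Spec}A_s/\Gamma_s]$ is a finite $\Gamma_s$-set $M$. An extension can therefore exist only if the given cover is tame. It then consists of the following data.

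At a cyclic point $b$, it is an $I$-set $M$ identified with $F_b$, which is no further datum. At a node, it is an $I$-set $M$ identified with $F_e$ and, with the action inverted, with $F_{\bar e}$. This is a bijection $F_e\to F_{\bar e}$ inverting the action of $I$. At a dihedral point, it is an extension to $\Gamma_s$ of the action of $I$ on $F_e$. This is an involution of $F_e$ inverting the action of $I$.

Together these data form a matching. The last assertion follows from Lemma 0.4. ∎

## 3. The curves at the boundary

We can now state the classification, once its two corrections have been named.

**Definition 3.1.** i) A homomorphism $\rho\colon\Pi\to G$ is *non-degenerate* if $\rho\iota_b(I)\neq1$ for $b\in S_c$ and $\rho(\gamma_e)\notin\rho\iota_e(I)$ for $e\in S_d$.

ii) Let $c_e\in I$, $e\in E$, satisfy $c_{\bar e}=c_e$. The *twist* of a matching $\phi$ by $(c_e)$ is the matching given on $F_e$ by $\xi\mapsto\phi(c_e\xi)$. Through Lemma 0.4, twists act on conjugacy classes of homomorphisms $\Pi\to G$.

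**Remark:** To twist $\rho$ explicitly, put $g_e=\rho(\gamma_e\iota_e(c_e))$ and choose $h_v\in G$ with $h_{v(\bar e)}g_eh_{v(e)}^{-1}=1$ for $e\in T$. The twist is $h_v\rho h_v^{-1}$ on $\pi_v$ and sends $\gamma_e$ to $h_{v(\bar e)}g_eh_{v(e)}^{-1}$. Thus a twist at a dihedral point multiplies $\rho(\gamma_e)$ by $\rho\iota_e(c_e)$. A twist at a separating node conjugates one side by that element.

**Theorem 3.2.** *Let $(C,S_c,S_d)$ be a connected pointed curve.*

*i) The isomorphism classes of framed $G$-curves over $(C,S_c,S_d)$ are in natural bijection with the conjugacy classes of non-degenerate homomorphisms $\Pi\to G$.*

*ii) Forgetting the framing gives a bijection between these conjugacy classes modulo twists and the isomorphism classes of admissible $G$-curves over $(C,S_c,S_d)$.*

PROOF: i) Let $(X,\tau)$ be framed, with normalisation $Y$. For a unit vector $\xi$ on one branch of a node $x$, define a vector $\phi(\xi)$ on the other branch by
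$$\xi\cdot\phi(\xi)=\tau_x.\tag{$**$}$$
If $\tau_x=\xi_0\cdot\xi_0'$ with $\xi_0,\xi'_0$ unit vectors, then $\phi(a\xi_0)=a^{-1}\xi_0'$. So $\phi$ preserves unit vectors and inverts the action of $I$. It is an involution because the product is symmetric, and it commutes with $G$ because $\tau$ is invariant. Thus $(Y,\phi)$ is a matched $G$-cover.

Conversely, let $(Y,\phi)$ be the matched $G$-cover of a homomorphism $\rho$. The matching permutes the $I$-orbits, and so induces an equivariant involution $y\mapsto y'$ of the points over $E$ which lifts $e\mapsto\bar e$. The points over any $b$ are the cosets $\rho\iota_b(I)\backslash G$. Hence $Y$ ramifies over $b$ if and only if $\rho\iota_b(I)\ne1$. Likewise, the involution has a fixed point over $e$ if and only if $e\in S_d$ and $\rho(\gamma_e)\in\rho\iota_e(I)$. So $\rho$ is non-degenerate exactly when Lemma 1.2 turns $Y$ and this involution into a $G$-curve $X$ over $(C,S_c,S_d)$.

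In that case $\xi\cdot\phi(\xi)$ is unchanged when $\xi$ is replaced by $a\xi$ or by $\phi(\xi)$, so it depends only on the node. As $\phi$ commutes with $G$, equation $(**)$ defines a framing of $X$. The two constructions are inverse to each other and respect isomorphisms.

ii) By Lemma 1.3, the curves that can be framed are the admissible ones. Two framings of $X$ differ at a node by an element of $\mu_n$, where $n$ is the ramification index, and this element is constant along the orbit of the node. The orbits of nodes correspond to the sets $\{e,\bar e\}$. By $(**)$, twisting by $(c_e)$ leaves $X$ unchanged and multiplies $\tau$ on the orbit over $e$ by the image of $c_e^{-1}$ in $\mu_n$. Since $I\to\mu_n$ is surjective, the twists permute the framings of $X$ transitively. ∎

It remains to identify this correspondence with that of [Ek], which takes a cover $\mathcal X$ of $\mathcal C$ to its *associated scheme*. That scheme is obtained by replacing the local stack quotients by ordinary quotients. In other words, it is the spectrum over $C$ of the direct image of $\mathcal O_{\mathcal X}$.

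**Corollary 3.3.** *Let $\rho$ be non-degenerate, $X$ its $G$-curve and $\mathcal X\to\mathcal C$ its étale $G$-cover. Then $X$ is the scheme associated to $\mathcal X$. Moreover $\mathcal X$ is a pointed stack for $X$, with the points over $S_c$ as cyclic points and no dihedral points. In particular, passing to the associated scheme is a bijection from the non-degenerate étale $G$-covers of $\mathcal C$, up to isomorphism and twists, to the isomorphism classes of admissible $G$-curves over $(C,S_c,S_d)$.*

PROOF: Over $U$, both $X$ and $\mathcal X$ equal $Y|_U$. Let $b\in\tilde C$ lie over a special point $s$. The orbits of $\Gamma_s$ on $M=F_b$ are the points $x$ of $X$ over $s$. Over $C_s$, the stack $\mathcal X$ has one component $[\operatorname{Spec}A_s/\Delta]$ for each orbit, where $\Delta$ is the stabiliser of a vector $\xi$ in that orbit.

Let $\xi$ lie at $y$, with ramification index $n$. Elements of $\sigma I$, if there are any, move $\xi$ to $y'\neq y$. So in all cases $\Delta=\ker(I\to\mu_n)$. By Lemma 0.2, $\xi$ identifies $\mathcal O^h_{Y,y}$ with $R_b^\Delta$, and $R_b$ is its maximal tame extension. If $A_s$ has a second factor, $\phi(\xi)$ does the same for $y'$. Hence $A_s^\Delta=\mathcal O^h_{X,x}$, compatibly with the identification over $U$, and $[\operatorname{Spec}A_s/\Delta]$ is the local model of Definition 2.1 at $x$.

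By Lemma 2.2, $X$ and $\mathcal X$ have the same functions over every open subset of $C$. This proves the first two assertions, and the last follows from Theorems 2.3 and 3.2. ∎

**Remark:** i) A degenerate $\rho$ also gives a curve, by gluing only the pairs with $y\ne y'$, and $(**)$ again shows that it is admissible. Only the pointing of the quotient changes. A cyclic point at which $\rho$ degenerates becomes an ordinary point, and such a dihedral point becomes cyclic or ordinary.

ii) An action on a stable curve is admissible precisely when it can be smoothed equivariantly [Ek: 2.2]. This is why Theorem 3.2 describes the boundary of the Hurwitz scheme. It plays no part in the proof.

Several ingredients above come from [Ek] and have been reproved. The line $L_x$ and its relation to admissibility appear in the deformation theory there (proof of Proposition 2.2). Lemma 2.2 is the descent argument at the end of the proof of Theorem 1.7, carried out on étale neighbourhoods. The remark after Corollary 3.5 sketches how a homomorphism gives a curve by pairing off points. Tangent vectors as base points are due to Deligne [De: §15]. The passage between a matching of tangent directions and an element of $T_y\otimes T_{y'}$ is known, for differentials, under the name of prong-matching ([BCGGM], [CGHMS: §3]).

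When no element exchanges branches there are several other treatments. Saïdi [Sa] describes tame covers with gluing data by a graph of groups, and Stix [St] gives a general van Kampen theorem for such purposes. Mochizuki [Mo] uses logarithmic structures, and Abramovich, Corti and Vistoli [ACV] use twisted curves, whose extra automorphisms correspond to our twists. Bertin and Romagny use Bass's theory of coverings of graphs of groups [Be-Ro: §7] and study dihedral nodes separately, as collisions of ramification points [Be-Ro: §4]. Gluing on the normalisation is used by Galeotti [Ga]. Closest in method is W. Chen [Ch], who classifies the admissible covers of a pointed nodal cubic by means of tangential base points, with the Dehn twist taken into account.

The simplification offered here is that the single equation $(**)$ supplies admissibility, both relations $(*)$ and the fibres of the correspondence, for both kinds of node at once. As a result Theorem 3.2 needs only facts a) and b). It uses no stacks, logarithmic structures, deformations, van Kampen theorem or covering theory of graphs, and no classification of the stabilisers of nodes.

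## 4. Two examples

We finish by showing that the twists cannot be left out, either at dihedral points or at nodes. Take $k=\mathbf C$ and the usual presentations of the groups $\pi_v$.

**Example:** Let $C=\mathbf P^1$, $S_d=\{0\}$, $S_c=\{1,\infty\}$ and $G=A_5$, as in [Ek: §4]. A homomorphism $\Pi\to G$ is a tuple $(s,g_0,g_1,g_2)$ with
$$g_0g_1g_2=1,\qquad s^2=1,\qquad sg_0s=g_0^{-1}.$$
Fix $g_0,g_1,g_2$ of orders $5,2,3$, so that $Y$ is $\mathbf P^1$ with the icosahedral action. Then $s$ may be any of the five involutions in the normaliser of $\langle g_0\rangle$. The five tuples are non-degenerate. No two are conjugate, because the $g_i$ generate $A_5$, whose centre is trivial.

The twist $s\mapsto sg_0$ permutes the five tuples transitively. So they all give the same $G$-curve over $C$, the stable curve of genus $6$ obtained by identifying opposite vertices of the icosahedron. They correspond to its five framings. In particular, an admissible curve does not determine the étale cover of the pointed stack.

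**Example:** Let $C$ consist of two lines meeting in a node, with two cyclic points on each, and let $G=S_3$. A homomorphism is a tuple $(g_1,g_2,g_3,g_4)$ with product $1$. Take $g_1=(12)$ and $g_2=(23)$, and let $g_3$ be any of the three transpositions. These tuples are non-degenerate and pairwise non-conjugate.

The twists conjugate $(g_3,g_4)$ by the powers of the $3$-cycle $g_1g_2$, so all three tuples give one curve. This is the familiar threefold ramification of the Hurwitz scheme where two simple branch points collide to produce a point of ramification index $3$ (cf. [Ha-Mu]).

## Bibliography

[ACV] D. Abramovich, A. Corti, A. Vistoli, Twisted bundles and admissible covers, *Comm. Algebra* **31** (2003), 3547–3618.

[BCGGM] M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. Möller, The moduli space of multi-scale differentials, arXiv:1910.13492.

[Be-Ro] J. Bertin, M. Romagny, Champs de Hurwitz, *Mém. Soc. Math. France* **125–126** (2011).

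[CGHMS] D. Chen, S. Grushevsky, D. Holmes, M. Möller, J. Schmitt, A tale of two moduli spaces: logarithmic and multi-scale differentials, arXiv:2212.04704.

[Ch] W. Chen, Nonabelian level structures, Nielsen equivalence, and Markoff triples, *Ann. of Math.* **199** (2024), 301–443.

[De] P. Deligne, Le groupe fondamental de la droite projective moins trois points, in *Galois groups over* $\mathbf Q$, Springer, 1989, 79–297.

[EGA] A. Grothendieck, J. Dieudonné, Éléments de géométrie algébrique IV, *Publ. Math. IHÉS* **28** (1966), **32** (1967).

[Ek] T. Ekedahl, Boundary behaviour of Hurwitz schemes, in *The moduli space of curves*, Progr. Math. 129, Birkhäuser, 1995, 173–198; arXiv:alg-geom/9501006, whose numbering we follow.

[Ga] M. Galeotti, Moduli of $G$-covers of curves: geometry and singularities, *Ann. Inst. Fourier* **72** (2022), 2191–2240.

[Ha-Mu] J. Harris, D. Mumford, On the Kodaira dimension of the moduli space of curves, *Invent. Math.* **67** (1982), 23–86.

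[Mo] S. Mochizuki, The geometry of the compactification of the Hurwitz scheme, *Publ. RIMS* **31** (1995), 355–441.

[Sa] M. Saïdi, Revêtements modérés et groupe fondamental de graphe de groupes, *Compositio Math.* **107** (1997), 319–338.

[Se] J.-P. Serre, *Groupes algébriques et corps de classes*, Hermann, Paris, 1959.

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.

[St] J. Stix, A general Seifert–Van Kampen theorem for algebraic fundamental groups, *Publ. RIMS* **42** (2006), 763–786.
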